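\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\RVaR}{\mathrm{RVaR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof#1.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\title{Risk Sharing without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

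\begin{document}
\maketitle

\begin{abstract}
The comonotonic improvement theorem is extended to law-invariant risk measures that are neither convex nor risk averse. The relevant class, called \emph{single-peaked risk measures}, contains all law-invariant convex risk measures, Value-at-Risk, Range-Value-at-Risk, their minima, and shortfall risk measures with S-shaped utilities. Among any number of such agents, every allocation can be improved by a \emph{folded} one: the loss is shared comonotonically up to a retention that decreases as the loss grows, and a single agent takes the excess. For lower semicontinuous risk measures, single-peakedness is also necessary. When each agent's peak lies at a fixed probability level, the set of allocations can be replaced by a convex set. As a consequence, risk sharing under several quantile-based requirements is a linear program if each agent's quantile ranges have a common point. Without this condition it is NP-hard.
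\end{abstract}

\section{Introduction}

Financial institutions reduce their capital requirements by passing losses to subsidiaries, reinsurers and clearing houses. If $n$ agents use the risk measures $\rho_1,\dots,\rho_n$, the least capital with which they can jointly hold a loss $X$ is the inf-convolution
\begin{equation}\label{eq:infconv}
\square_{i}\rho_i(X)=\inf\Big\{\sum_{i=1}^n\rho_i(X_i)\ \Big|\ \sum_{i=1}^nX_i=X\Big\}.
\end{equation}
For law-invariant convex risk measures, this problem is governed by the \emph{comonotonic improvement theorem} of Landsberger and Meilijson \cite{LM94}: every allocation can be improved by one in which all shares increase with $X$. The existence and the form of optimal allocations are derived from it \cite{FS08,JST08}.

Castagnoli et al.\ \cite{CCMTW} argue that convexity is too much to ask. Value-at-Risk (VaR) is not convex, and neither are the minima and medians that arise from competition and robust aggregation. These risk measures are only \emph{star-shaped}, meaning that $\rho(\lambda X)\ge\lambda\rho(X)$ for $\lambda>1$. That paper shows that inf-convolution preserves star-shapedness, and it writes \eqref{eq:infconv} as an infimum of convex problems. It leaves open how the risk is actually shared. Comonotonic improvement is not available, because the convex risk measures in its representation are generally not law-invariant.

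What is known beyond risk aversion is mainly of two kinds. First, Lauzier, Lin, Wakker, and Wang \cite{LLWW} prove a \emph{counter-monotonic improvement theorem}: if all agents are risk seeking, one of them can be given the whole loss. They also study expected utility markets with agents of both types. Second, there are solutions for particular families: Range-Value-at-Risk (RVaR) in Embrechts, Liu, and Wang \cite{ELW18}, VaR-type distortions in Weber \cite{W18}, tail risk measures in Liu et al.\ \cite{LMWW}, convex or concave distortions in Ghossoub, Ren, and Wang \cite{GRW1,GRW2}, and certain averaged quantiles in Liu, Liu, and Teng \cite{LLT}. Several of these solutions mix comonotonic and counter-monotonic features. To our knowledge, there is no general improvement theorem behind them.

The present paper proves such a theorem and determines its scope. We call a risk measure \emph{single-peaked} if the smallest hedge that makes a position acceptable first increases and then decreases with the loss. We call an allocation \emph{folded} if
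\begin{equation}\label{eq:fold}
Y_i=f_i(X\wedge W)+(X-W)_+\id_{\{J=i\}},\qquad i=1,\dots,n,
\end{equation}
where the $f_i$ are increasing, the retention $W$ is counter-monotonic with $X$, and $J$ is a random agent. Our main result is the following.
\begin{quote}
\emph{Among lower semicontinuous single-peaked risk measures, every allocation has a folded improvement. No larger class of lower semicontinuous law-invariant risk measures has this property.}
\end{quote}
For bounded losses, the two known improvement theorems are the cases in which $W$ lies above or below the range of $X$.

The paper is organized as follows. Section \ref{sec:ex} gives three examples. Sections \ref{sec:def} and \ref{sec:agg} introduce the class and study its stability under infima and inf-convolutions (Theorem \ref{th:agg}). Section \ref{sec:rep} contains the main result (Theorems \ref{th:main} and \ref{th:conv}). Section \ref{sec:opt} shows that a large subclass of these problems can be posed on a convex set (Theorem \ref{th:layer}). This answers, for all S-shaped distortions, a question of Ghossoub, Ren, and Wang \cite{GRW3} on the convexity of the Pareto frontier, and it gives a polynomial-time algorithm (Theorem \ref{th:lp}). The proofs are in the Appendix. They use the local utility functions of Machina \cite{M82} and, for Theorem \ref{th:layer}, the solution of Horn's problem on eigenvalues of sums of Hermitian matrices. Throughout, positive values are losses, and ``increasing'' and ``decreasing'' are meant in the weak sense.

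\section{Three motivating examples}\label{sec:ex}

\subsection{Hedging to meet a capital requirement}

An institution with a continuously distributed loss $X$ buys a hedge $Z$ so that $X-Z$ becomes acceptable, and it wants $\E[Z^2]$ to be small. Under a law-invariant convex risk measure, the best hedge increases with $X$. Under $\VaR_\beta$ it is
\[
Z=X_+\id_{\{X\le\VaR_\beta(X)\}},
\]
which increases and then drops to zero. The worst states are left uninsured, as Basak and Shapiro \cite{BS01} observed in portfolio choice. In both cases the hedge has a single peak.

\subsection{A robust and a coherent institution}\label{sec:ex2}

Let $X$ be uniform on $[0,1]$, and let
\[
\rho_1(Y)=\int_{1/2}^18(1-u)\VaR_u(Y)\dd u,\qquad \rho_2(Y)=\int_0^12u\,\VaR_u(Y)\dd u .
\]
The second risk measure is coherent, while the first discounts the most extreme quantiles. The best comonotonic allocation requires a total capital of $46/75$. The allocation
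\[
Y_1=(4X-3)_+,\qquad Y_2=X\wedge(3-3X)
\]
requires $1/12+1/2=7/12$, which is less, and it is optimal by Lemma \ref{lem:layer} in the Appendix. The coherent institution carries the whole loss up to $3/4$, after which its share falls back to zero. This is \eqref{eq:fold} with $W=3-3X$.

\subsection{Several requirements at once}\label{sec:ex3}

A bank may face limits on both $\VaR_{0.99}$ and the Expected Shortfall $\ES_{0.975}$. A supervisor may also aggregate the two with a trimmed Expected Shortfall, say by a median. The resulting risk measures are star-shaped, but in general they are not convex, risk seeking, or of distortion type. Their ingredients are averages of quantiles over ranges that all contain the level $0.99$. This common level is enough for the improvement theorem to apply.

\section{Single-peaked risk measures: basic definitions}\label{sec:def}

Let $\X=L^\infty(\Omega,\mathcal F,P)$ with $P$ atomless. In this paper a \emph{risk measure} is a map $\rho:\X\to\R$ that is monotone, translation invariant, normalized by $\rho(0)=0$, and \emph{law-invariant}. A loss $X$ is \emph{acceptable} if $\rho(X)\le0$. We call $\rho$ \emph{closed} if it is lower semicontinuous for the norm $\|\cdot\|_2$ of $L^2$. A function on an interval is \emph{single-peaked} if it is first increasing and then decreasing, where either part may be empty.

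\begin{definition}\label{def:sp}
A risk measure $\rho$ is \emph{single-peaked} if, for every continuously distributed $X\in\X$, the infimum
\[
\inf\{\|Z\|_2\mid Z\in\X,\ \rho(X-Z)\le0\}
\]
is unchanged when $Z$ is restricted to single-peaked functions of $X$.
\end{definition}

The following condition is often easier to check. A \emph{weight} is a continuous function $m:\R\times[0,1]\to\R_+$ such that $m(z')\ge m(z)\wedge m(z'')$ whenever $z\le z'\le z''$ coordinatewise. Writing $\VaR_u$ for the left $u$-quantile, set
\[
\Phi_m(X)=\int_0^1\int_0^{\VaR_u(X)}m(x,u)\dd x\dd u .
\]

\begin{proposition}\label{pr:W}
A risk measure is single-peaked if it satisfies the following condition:
\begin{enumerate}
\item[\textup{(W)}] for each acceptable $X$ there is a convex set $\mathcal W$ of weights such that $Y$ is acceptable whenever $\Phi_m(Y)\le\Phi_m(X)$ for all $m\in\mathcal W$.
\end{enumerate}
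\end{proposition}

We denote by $\mathcal S$ the class of risk measures that either satisfy (W) or are closed and single-peaked.

The main examples come from the Range-Value-at-Risk of Cont, Deguest, and Scandolo \cite{CDS10},
\[
\RVaR_{a,b}(X)=\frac1{b-a}\int_a^b\VaR_u(X)\dd u,\qquad 0\le a<b\le1 .
\]
We put $\RVaR_{b,b}=\VaR_b$ for $b>0$, and note that $\RVaR_{a,1}=\ES_a$.

\begin{definition}
For $\beta\in[0,1]$, write $Y\preceq_\beta X$ if $\RVaR_{a,b}(Y)\le\RVaR_{a,b}(X)$ for all $a<b$ with $\beta\in[a,b]$. A risk measure is \emph{$\beta$-consistent} if $Y\preceq_\beta X$ implies $\rho(Y)\le\rho(X)$.
\end{definition}

Every $\beta$-consistent risk measure satisfies (W). It suffices to take the weights that depend only on $u$, increase on $[0,\beta]$, and decrease on $[\beta,1]$.

\begin{example}[Risk aversion and risk seeking]\label{ex:ssd}
The order $\preceq_1$ is the increasing convex order $\le_{\rm icx}$. Hence the $1$-consistent risk measures are those consistent with second-order stochastic dominance, and they include all convex ones (see Mao and Wang \cite{MW20}). The order $\preceq_0$ is the increasing concave order $\le_{\rm icv}$, which corresponds to risk seeking.
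\end{example}

\begin{example}[Quantile-based risk measures]
If $a\le\beta\le b$, then $\VaR_\beta$, $\ES_a$ and $\RVaR_{a,b}$ are $\beta$-consistent. So is $\int_0^1w(u)\VaR_u\dd u$ for any density $w$ with a single peak at $\beta$. These integrals are the distortion risk measures whose distortion is continuous and \emph{S-shaped}, that is, first convex and then concave. If $\gamma$ is any convex risk measure and $\beta>0$, then its robust version $X\mapsto\gamma(X\wedge\VaR_\beta(X))$ is also $\beta$-consistent.
\end{example}

\begin{example}[Non-concave utilities]
Let $\ell$ be continuous, strictly increasing, convex on $(-\infty,c]$ and concave on $[c,\infty)$. The loss function of prospect theory has this shape. The shortfall risk measure $\inf\{r\mid\E[\ell(X-r)]\le\ell(0)\}$ satisfies (W), with the weights that depend only on $x$ and peak at $c$.
\end{example}

\section{Aggregation operations}\label{sec:agg}

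Castagnoli et al.\ \cite[Theorem 1]{CCMTW} show that infima, suprema, averages and inf-convolutions preserve star-shapedness. Our class behaves as follows under these operations.

\begin{theorem}\label{th:agg}
\begin{enumerate}
\item[(i)] An infimum of single-peaked risk measures is single-peaked.
\item[(ii)] An inf-convolution of members of $\mathcal S$, when it is a risk measure, is single-peaked.
\item[(iii)] For fixed $\beta$, the $\beta$-consistent risk measures are stable under infima, suprema, averages and medians.
\end{enumerate}
\end{theorem}

By (i) and (ii), a dealer who selects a group of clearing houses with risk measures in $\mathcal S$, and splits a position among them, faces a single-peaked margin charge. Part (iii) covers the examples of Section \ref{sec:ex3}.

\section{Representation of efficient allocations}\label{sec:rep}

An \emph{allocation} of $X$ is a vector in $\X^n$ with sum $X$. The allocation $(Y_i)$ \emph{improves} the allocation $(X_i)$ if, for every $i$,
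\[
\rho_i(Y_i)\le\rho_i(X_i)\qquad\text{and}\qquad Y_i\ge\essinf X_i .
\]
Because of the second requirement, our results also apply when shares must be nonnegative.

As in \cite{LLWW}, the agents may need a lottery. We call $X$ \emph{randomizable} if there is a uniform random variable independent of it. Every law has a randomizable version, and every finitely valued loss is randomizable.

\begin{definition}
An allocation $(Y_i)$ of $X$ is \emph{folded} if it has the form \eqref{eq:fold}, where $f_1,\dots,f_n:\R\to\R$ are increasing and sum to the identity, $W\in\X$ is counter-monotonic with $X$, and $J$ is a random variable with values in $\{1,\dots,n\}$.
\end{definition}

A folded allocation has a threshold. Below it, $X\le W$ and the shares move up the curve $(f_1,\dots,f_n)$ as $X$ grows. Above it, one agent is singled out, and the shares of all the others move back down the same curve.

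\begin{theorem}[Folded improvement]\label{th:main}
Let $\rho_1,\dots,\rho_n\in\mathcal S$ and let $X$ be randomizable. Every allocation $(X_i)$ of $X$ is improved by a folded allocation $(Y_i)$.

Moreover, for any of the agents, the requirement $\rho_i(Y_i)\le\rho_i(X_i)$ may be replaced by one of the following:
\begin{enumerate}
\item[(a)] $Y_i\le_{\rm icx}X_i$ and $Y_i=f_i(X\wedge W)$;
\item[(b)] $Y_i\le_{\rm icv}X_i$ and $f_i(X\wedge W)$ is constant.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:infconv} can be computed over folded allocations, and every Pareto-optimal vector of risks is attained by one. Risk-averse agents never need to take the excess, and risk-seeking agents need take nothing else. Choosing (a) for everyone gives the comonotonic improvement theorem, and choosing (b) for everyone gives the counter-monotonic one.

The next result shows that single-peakedness cannot be weakened, even when there is only one partner and that partner is convex.

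\begin{theorem}\label{th:conv}
For a closed risk measure $\rho$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is single-peaked;
\item[(ii)] in every group formed by $\rho$ and members of $\mathcal S$, every allocation of a randomizable loss has a folded improvement;
\item[(iii)] the same holds in every pair formed by $\rho$ and a convex risk measure.
\end{enumerate}
\end{theorem}

\section{Optimization of shared risk}\label{sec:opt}

Problem \eqref{eq:infconv} is not convex in the random variables. For $\beta$-consistent risk measures there is a better choice of variables. Write a loss $X\ge0$ as the sum of its layers $\id_{\{X>t\}}$, and divide the \emph{probability} of each layer among the agents.

Fix $\beta_1,\dots,\beta_n\in[0,1]$, put $\alpha_i=1-\beta_i$ and $|s|=\sum_is_i$, and let
\[
D=\{s\in\R_+^n\mid |s|\le1,\text{ and }s_i>\alpha_i\text{ for at most one }i\}.
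\]
A \emph{plan} for $X\ge0$ is a finite measure $\nu$ on $D$ whose image under $s\mapsto|s|$ equals the image of Lebesgue measure on $[0,\esssup X]$ under $t\mapsto P(X>t)$. The plan assigns to agent $i$ a loss $L_i^\nu$, of which only the law is specified, by
\[
\VaR_u(L_i^\nu)=\nu(s_i>1-u),\qquad u\in(0,1].
\]
The plans form a compact convex set, and these quantiles are linear in $\nu$. A plan need not come from an allocation, and an allocation need not come from a plan. Nevertheless, the two sets have the same efficient elements.

\begin{theorem}\label{th:layer}
Let $X\ge0$ be randomizable.
\begin{enumerate}
\item[(i)] For every nonnegative allocation $(X_i)$ of $X$, there is a plan $\nu$ with $L_i^\nu\preceq_{\beta_i}X_i$ for all $i$.
\item[(ii)] For every plan $\nu$, there is a nonnegative folded allocation $(Y_i)$ of $X$ with $Y_i\preceq_{\beta_i}L_i^\nu$ for all $i$.
\end{enumerate}
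Consequently, if each $\rho_i$ is $\beta_i$-consistent, then for every randomizable $X\in\X$,
\begin{equation}\label{eq:plan}
\square_i\rho_i(X)=\inf\Big\{c+\sum_{i=1}^n\rho_i(L_i^\nu)\ \Big|\ c\le\essinf X,\ \nu\text{ is a plan for }X-c\Big\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{co:front}
Let $X\ge0$ be randomizable, and let each $\rho_i$ be $\beta_i$-consistent and convex as a function of the quantile function. Then the set of $r\in\R^n$ such that some nonnegative allocation of $X$ satisfies $\rho_i(Y_i)\le r_i$ for all $i$ is convex.
\end{corollary}

Ghossoub, Ren, and Wang \cite{GRW3} ask when this set is convex for distortion risk measures that are not all concave or all convex. For two agents, they prove convexity when one agent uses VaR or the loss is Bernoulli, and they show that it can fail in general. Distortion risk measures are linear in the quantile function. Corollary \ref{co:front} therefore gives convexity for any number of agents with continuous S-shaped distortions. In particular, it covers all groups that mix concave and convex ones.

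Finally, consider agents who face finitely many quantile-based limits:
\begin{equation}\label{eq:limits}
\rho_i(Y)=\max_{k=1,\dots,K_i}\{\RVaR_{a_{ik},b_{ik}}(Y)-t_{ik}\},\qquad \min_kt_{ik}=0 .
\end{equation}
These risk measures are star-shaped. They include the benchmark loss VaR of Bignozzi, Burzoni, and Munari \cite{BBM20} with finitely many steps.

\begin{theorem}\label{th:lp}
Let the input consist of $n$ risk measures \eqref{eq:limits} and the law of a finitely valued loss $X$, all with rational data.
\begin{enumerate}
\item[(i)] If, for each $i$, the ranges $[a_{ik},b_{ik}]$ have a common point, then $\square_i\rho_i(X)$ is the value of a linear program of polynomial size.
\item[(ii)] Without this condition, deciding whether $\square_i\rho_i(X)\le0$ is NP-hard, even if every agent has two limits and $X$ takes two values.
\end{enumerate}
\end{theorem}

\section{Concluding remarks}

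The results above give a theory of risk sharing in which convex risk measures and Value-at-Risk are cases of the same theorem. Its main features are these:
\begin{itemize}
\item \emph{single-peakedness} takes the place of risk aversion, and \emph{folded} allocations take the place of comonotonic ones;
\item for closed risk measures, the first property is necessary and sufficient for the second;
\item the representative agent of a group in $\mathcal S$ is again single-peaked;
\item when peaks lie at fixed probability levels, optimization can be carried out over a \emph{convex set of plans}.
\end{itemize}

Some questions remain outside the paper. Losses are bounded and beliefs are common. We do not claim that the infimum in \eqref{eq:infconv} is always attained. Risk measures with several peaks, such as a general benchmark loss VaR, are not covered. Theorems \ref{th:conv} and \ref{th:lp} show that neither the structure theorem nor the algorithm (unless $\mathrm{P}=\mathrm{NP}$) extends to all of them.

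\appendix
\section*{Appendix: Proofs}

If $X$ is randomizable, then any joint law whose first marginal is the law of $X$ can be realized with $X$ as its first component. We use this fact without further mention.

\subsection*{A.1\quad Folded improvement}

We first split sure losses. In the next lemma, the fact that at most one share lies in a concave region is familiar from resource allocation with S-shaped returns \cite{G74}. The point we need most is the monotonicity of $w$. Let $e_j$ be the $j$-th unit vector.

\begin{lemma}\label{lem:scalar}
For each $i$, let $\ell_i:[0,T]\to\R$ be Lipschitz, strictly convex on $[0,c_i]$ and strictly concave on $[c_i,T]$, where $c_i\in[0,T]$. Let $M$ be the set of $y\in\R^n_+$ with $|y|\le T$ that minimize $\sum_i\ell_i(y_i)$ among nonnegative vectors with the same sum. There are increasing functions $f=(f_1,\dots,f_n)$ summing to the identity, with $f(0)=0$, and Borel maps $w:M\to[0,T]$ and $j:M\to\{1,\dots,n\}$ such that, for $y,y'\in M$,
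\begin{gather}
y=f\big(|y|\wedge w(y)\big)+\big(|y|-w(y)\big)_+e_{j(y)},\label{eq:s1}\\
|y|<|y'|\ \Longrightarrow\ w(y)\ge w(y').\label{eq:s2}
\end{gather}
Moreover, $f_i(|y|\wedge w(y))\le c_i$ for all $i$, and $|y|>w(y)$ implies $y_{j(y)}>c_{j(y)}$.
\end{lemma}

\pf{} For $\lambda\in\R$, let $b_i(\lambda)$ be the unique minimizer of $\ell_i(t)-\lambda t$ on $[0,c_i]$. It is continuous and increasing in $\lambda$, with range $[0,c_i]$. Put $b=(b_1,\dots,b_n)$ and $B=|b|$. Define $f$ on $[0,\sum_ic_i]$ by $f(B(\lambda))=b(\lambda)$, and extend it with slopes $1/n$. The points of $M$ are of two kinds.

\emph{First kind: $y_i\le c_i$ for all $i$.} Choose $\lambda$ with $B(\lambda)=|y|$. Since $b(\lambda)$ is the only minimizer of $\sum_i\ell_i(z_i)-\lambda|z|$ on $\prod_i[0,c_i]$, we have $y=b(\lambda)$. Put $w(y)=T$ and $j(y)=1$.

\emph{Second kind: $y_j>c_j$ for some $j$.} This index is unique, since a small transfer between two such coordinates would change the objective in a strictly concave way. Let $\lambda$ be the left derivative of $\ell_j$ at $y_j$. For $i\ne j$ and small $t$ with $y_i+t\in[0,c_i]$, transferring $t$ from $j$ to $i$ gives
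\[
0\le\ell_i(y_i+t)-\ell_i(y_i)+\ell_j(y_j-t)-\ell_j(y_j)\le\ell_i(y_i+t)-\ell_i(y_i)-\lambda t .
\]
Hence $y_i=b_i(\lambda)$. Put $j(y)=j$ and $w(y)=B(\lambda)$, which is less than $|y|$.

This proves everything except \eqref{eq:s2}. Suppose that $x=|y|<x'=|y'|$ and $w(y)<w(y')$. Then $y$ is of the second kind. If $\lambda$ and $\lambda'$ are the numbers attached to $y$ and $y'$ above, then $B(\lambda)<x\wedge B(\lambda')$. Choose $\mu$ with
\[
B(\lambda)<B(\mu)<x\wedge B(\lambda'),
\]
so that $\lambda<\mu<\lambda'$. Let $z$ minimize $\Theta(z)=\sum_i\ell_i(z_i)-\mu|z|$ over $z\in\R_+^n$ with $x\le|z|\le x'$.

If $|z|=x$, then $y$ is also a minimizer. But raising $y_{j(y)}$ slightly lowers $\Theta$, since $\lambda<\mu$. If $|z|=x'$, then $y'$ is also a minimizer. When $y'$ is of the second kind, lowering $y'_{j(y')}$ slightly lowers $\Theta$, since $\mu<\lambda'$. When it is of the first kind, moving slightly towards $b(\mu)$ does. Therefore $x<|z|<x'$, and each $z_i$ is a local minimizer of $\ell_i(t)-\mu t$ on $[0,T)$. The only possible one is $b_i(\mu)$. Thus $|z|=B(\mu)<x$, a contradiction.\eop

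We now pass to random losses. As in the variational treatment of comonotonic improvement by Carlier, Dana, and Galichon \cite{CDG12}, the improvement will be the solution of an auxiliary minimization problem.

Let $\mathcal D$ be the compact set of distribution functions on $[0,T]$, with the weak topology. Adapting Machina \cite{M82}, call $h\in L^1[0,T]$ a \emph{marginal loss} of $V:\mathcal D\to\R$ at $F$ if
\[
\limsup_{t\downarrow0}\frac{V(F+t(G-F))-V(F)}t\le\int_0^Th(x)\big(F(x)-G(x)\big)\dd x\qquad\text{for all }G\in\mathcal D .
\]
The right side equals $\int\ell\dd(G-F)$, where $\ell$ is a primitive of $h$. Call $F$ \emph{regular} if on $(0,T)$ it has a continuous derivative that is bounded away from $0$ and $\infty$. Call $V$ \emph{tame} if it is continuous and has a nonnegative single-peaked marginal loss at every regular $F$.

\begin{lemma}\label{lem:fold}
Let $X$ be randomizable with values in $[0,T]$. Suppose that each $V_i:\mathcal D\to\R$ is tame, or is continuous and has at every $F$ a bounded marginal loss that is \textup{(a)} always increasing or \textup{(b)} always decreasing. Then $\sum_iV_i(F_{Y_i})$ has a folded minimizer among the nonnegative allocations of $X$. It can be chosen with $Y_i=f_i(X\wedge W)$ in case \textup{(a)} and $f_i(X\wedge W)=0$ in case \textup{(b)}.
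\end{lemma}

\pf{} \emph{Step 1: perturbation.} Fix $\eps>0$. In cases (a) and (b), let $V_i^\eps(F)=V_i(F)\pm\eps\int y^2\dd F$, with the plus sign in case (a). At every $F$, this functional has a marginal loss whose primitive satisfies the assumptions of Lemma \ref{lem:scalar}, with $c_i=T$ and $c_i=0$ respectively.

Now let $V_i$ be tame. Let $K_\eps F$ be the law of $(Y+\eps N)_+\wedge T$, where $Y\sim F$ and $N$ is an independent standard normal variable. The map $K_\eps$ is affine and continuous, and its values are regular. Put
\[
V_i^\eps(F)=V_i(K_\eps F)+\eps\int y\dd(K_\eps F).
\]
Let $h$ be a nonnegative single-peaked marginal loss of $V_i$ at $K_\eps F$, and let $\varphi_\eps$ be the density of $\eps N$. Then $V_i^\eps$ has at $F$ the marginal loss
\[
\big((h+\eps)\id_{[0,T]}\big)*\varphi_\eps .
\]
By Ibragimov's theorem \cite{I56}, the convolution of a single-peaked density with a log-concave density is single-peaked. The function above is also real-analytic and nonconstant on $\R$, so it is strictly increasing and then strictly decreasing. Its primitive again satisfies the assumptions of Lemma \ref{lem:scalar}.

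In all cases $V_i^\eps\to V_i$ uniformly as $\eps\to0$. For tame $V_i$, this holds because $V_i$ is uniformly continuous and $K_\eps F$ is within Wasserstein distance $\eps$ of $F$.

\emph{Step 2: the perturbed minimizers are folded.} Let $\Pi$ be the compact convex set of laws on $\R^n_+$ under which $|y|$ has the law of $X$. Let $\pi\in\Pi$, with marginals $\pi_i$, minimize $\sum_iV_i^\eps(\pi_i)$. Let $\ell_i$ be the primitives given by Step 1 at $\pi_i$. Comparing $\pi$ with $\pi+t(\pi'-\pi)$ shows that $\pi$ minimizes $\int\sum_i\ell_i(y_i)\dd\pi'$ over $\pi'\in\Pi$. By measurable selection, some $\pi'\in\Pi$ is concentrated on the compact set $M$ of Lemma \ref{lem:scalar}. Hence so is $\pi$.

Take an allocation $Y^\eps$ of $X$ with law $\pi$, and put $W^\eps=w(Y^\eps)$ and $J^\eps=j(Y^\eps)$. By Lemma \ref{lem:scalar}, $Y^\eps$ is folded, with functions $f^\eps$ say, and it has the stated properties in cases (a) and (b).

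\emph{Step 3: limit.} The functions $f_i^\eps$ are $1$-Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly, and the laws of $(X,W^\eps,J^\eps)$ converge weakly, say to the law of $(X,W,J)$. Counter-monotonicity passes to weak limits, and so do the identities in cases (a) and (b). The allocation \eqref{eq:fold} built from the limits is the limit in law of $Y^\eps$. By uniform convergence, it minimizes $\sum_iV_i$.\eop

\begin{lemma}\label{lem:pen}
Let $\rho\in\mathcal S$ and $0\le X_0\le T$. There is a tame $V\ge0$ such that $V(F_{X_0})=0$, and $V(F_Y)=0$ implies $\rho(Y)\le\rho(X_0)$.
\end{lemma}

\pf{} \emph{Case 1: $\rho$ is closed and single-peaked.} Let $\mathcal A=\{Y\in\X\mid\rho(Y)\le\rho(X_0)\}$, fix a standard uniform $U$, and put
\[
V(F)=\tfrac12\inf_{Y\in\mathcal A}\|F^{-1}(U)-Y\|_2^2 .
\]
This functional is continuous. By closedness, it vanishes exactly when $F^{-1}(U)\in\mathcal A$.

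Let $F$ be regular. The losses $X_k=F^{-1}(U)+U/k$ are continuously distributed. Definition \ref{def:sp}, applied to $X_k-\rho(X_0)$, gives single-peaked functions $\eta_k$ on $(0,1)$ with
\[
X_k-\eta_k(U)\in\mathcal A\qquad\text{and}\qquad\tfrac12\|\eta_k\|_2^2\to V(F).
\]
By monotonicity of $\rho$, we may replace $\eta_k$ by its positive part. Along a subsequence, the locations of the peaks converge and $\eta_k\to\eta$ weakly in $L^2(0,1)$. Monotone functions on an interval form a weakly closed set, so $\eta$ is nonnegative and single-peaked up to a null set.

For $G\in\mathcal D$, put $F_t=F+t(G-F)$ and $\Delta_t=F_t^{-1}-F^{-1}$. Using $X_k-\eta_k(U)$ in the definition of $V(F_t)$ and letting $k\to\infty$ gives
\[
V(F_t)\le V(F)+\int_0^1\eta\,\Delta_t\dd u+\tfrac12\|\Delta_t\|_2^2 .
\]
Since $|F_t-F|\le t$, we have $|\Delta_t|\le t/\inf F'$. If $u=F(x)$, where $x\in(0,T)$ is a continuity point of $G$, then $\Delta_t(u)/t\to(F(x)-G(x))/F'(x)$. If $u<F(0)$ or $u>F(T-)$, then $\Delta_t(u)=0$ for small $t$. Dominated convergence and the substitution $u=F(x)$ show that $\eta\circ F$ is a marginal loss at $F$. It is nonnegative and single-peaked.

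\emph{Case 2: $\rho$ satisfies \textup{(W)}.} Apply (W) to $X_0-\rho(X_0)$ and translate the weights in $x$. This gives a convex set $\mathcal W$ of weights such that $\rho(Y)\le\rho(X_0)$ whenever $\Phi_m(Y)\le\Phi_m(X_0)$ for all $m\in\mathcal W$. On $\mathcal D$ we have
\[
\Phi_m(F)=\int_0^T\int_{F(x)}^1m(x,u)\dd u\dd x ,
\]
whose derivative in the direction $G-F$ is $\int_0^Tm(x,F(x))(F(x)-G(x))\dd x$. Choose a sequence $(m_k)$ dense in $\mathcal W$ for the supremum norm on $[0,T]\times[0,1]$. Put $\theta_k=2^{-k}(1+\|m_k\|)^{-2}$ and
\[
V(F)=\sum_k\theta_kd_k(F)^2,\qquad d_k(F)=\big(\Phi_{m_k}(F)-\Phi_{m_k}(X_0)\big)_+ .
\]
Then $V$ is continuous and has the required zeros. It has the marginal loss $x\mapsto\sum_k2\theta_kd_k(F)m_k(x,F(x))$. By convexity of $\mathcal W$, each partial sum is a nonnegative multiple of a weight evaluated along an increasing path. Hence each partial sum is single-peaked, and so is the limit.\eop

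\pf{ of Theorem \ref{th:main}} Adding constants to the shares preserves the form \eqref{eq:fold}, so we may assume that $\essinf X_i=0$ for all $i$. Take $T>\esssup X$. Let $V_i$ be given by Lemma \ref{lem:pen} for $\rho_i$ and $X_i$. For an agent with requirement (a), use instead
\[
V_i(F)=\int_0^Td(t)^2\dd t,\qquad d(t)=\Big(\int(y-t)_+\dd F(y)-\E[(X_i-t)_+]\Big)_+ .
\]
This vanishes exactly on the laws below $X_i$ in $\le_{\rm icx}$, and it has the increasing marginal loss $x\mapsto2\int_0^xd(t)\dd t$. For requirement (b), replace $(y-t)_+$ by $y\wedge t$ in both terms. The marginal loss becomes $x\mapsto2\int_x^Td(t)\dd t$, which is decreasing.

The nonnegative functional $\sum_iV_i$ vanishes at $(X_i)$. Hence every $V_i$ vanishes at the folded minimizer of Lemma \ref{lem:fold}, which is the required allocation.\eop

\pf{ of Proposition \ref{pr:W} and Theorem \ref{th:agg}} Part (iii) of the theorem is immediate. For (i), if $\inf_i\rho_i(X-Z)\le0$, then for each $\delta>0$ some $\rho_i$ accepts $X-Z-\delta$. Apply Definition \ref{def:sp} to this $\rho_i$ and let $\delta\to0$.

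For (ii), let $\rho=\square_i\rho_i$ with $\rho_i\in\mathcal S$. The case $n=1$ will prove Proposition \ref{pr:W}. Law-invariance of $\rho$ is clear on finitely valued losses, and it extends to $\X$ by Lipschitz continuity; see also \cite{LWW20}.

Let $X$ be continuously distributed and $\rho(X-Z)\le0$. Replacing $Z$ by $Z_+$, and $(X,Z)$ by a copy, we may assume that $Z\ge0$ and that $X$ is randomizable. For $\delta>0$, choose an allocation $(X_i)$ of $X-Z$ with $\sum_i\rho_i(X_i)\le\delta$. Add an agent $0$ who holds $Z$, and apply Theorem \ref{th:main} with requirement (a) for this agent. We obtain
\[
Y_0=f_0(X\wedge W),\qquad 0\le Y_0\le_{\rm icx}Z,\qquad\rho(X-Y_0)\le\delta .
\]
Since $X$ is continuously distributed, $W=\psi(X)$ for a decreasing $\psi$. The function $x\mapsto f_0(x\wedge\psi(x))$ is single-peaked. Thus $Y_0+\delta$ is a single-peaked function of $X$ that makes the position acceptable, and its norm is at most $\|Z\|_2+\delta$.\eop

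\pf{ of Theorem \ref{th:conv}} Theorem \ref{th:main} shows that (i) implies (ii), and Example \ref{ex:ssd} shows that (ii) implies (iii).

\underline{(iii) implies (i)}. Let $X$ be continuously distributed and $\rho(X-Z)\le0$. As above, assume that $Z\ge0$ and that $X$ is randomizable. Put
\[
\mathcal Y=\{Y\in\X\mid\rho(Y)\le0,\ \essinf(X-Z)\le Y\le X\}.
\]
If $Y\in\mathcal Y$, then its rearrangement $F_Y^{-1}(F_X(X))$ is in $\mathcal Y$, and it is strictly closer to $X$ in $L^2$ unless it equals $Y$. By Helly's selection theorem and closedness, $\mathcal Y$ has an element $Y^*$ nearest to $X$. Every nearest element is an increasing function of $X$. Put $r=\|X-Y^*\|_2\le\|Z\|_2$ and
\[
\gamma(H)=\inf\{m\in\R\mid\|(H-m+r)_+\|_2\le r\}.
\]
This is a convex risk measure, and $\gamma(H)\le r$ if and only if $\|H_+\|_2\le r$.

Let $(Y,H)$ be a folded improvement of $(Y^*,X-Y^*)$ for the pair $(\rho,\gamma)$. Then $H\ge0$, $Y\in\mathcal Y$ and $\|H\|_2\le r$. So $Y$ is a nearest element, and $Y=y(X)$ with $y$ increasing. Write $H=h(X)$ with $h(x)=x-y(x)$, and $W=\psi(X)$ with $\psi$ bounded and decreasing. Let $x_0=\sup\{x\mid x\le\psi(x)\}$, so that $\psi(x)\le x_0$ for $x>x_0$. By \eqref{eq:fold}, almost every value $x$ of $X$ falls in one of three cases:
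\begin{enumerate}
\item $x<x_0$, and $h(x)=f_2(x)\le f_2(x_0)$;
\item $x>x_0$, $y(x)\le f_1(x_0)$, and $h(x)=x-f_1(\psi(x))\ge f_2(x_0)$;
\item $x>x_0$, $y(x)>f_1(x_0)$, and $h(x)=f_2(\psi(x))$.
\end{enumerate}
Since $y$ is increasing, the points in case 2 precede those in case 3. The function $h$ increases across cases 1 and 2, and decreases in case 3. Hence $H$ is a single-peaked function of $X$ with $\rho(X-H)\le0$ and $\|H\|_2\le\|Z\|_2$.\eop

\subsection*{A.2\quad Plans}

For $Y\ge0$ and $g:[0,1]\to\R$ with $g(0)=0$, put $I_g(Y)=\int_0^\infty g(P(Y>t))\dd t$. For every plan,
\begin{equation}\label{eq:Ig}
I_g(L_i^\nu)=\int g(s_i)\dd\nu(s).
\end{equation}
We use the following consequence of the solution of Horn's problem by Klyachko \cite{K98} and Knutson and Tao \cite{KT99}; see Fulton \cite[Theorem 1]{F00}.
\begin{quote}
\emph{The set $\mathcal H_N$ of triples of decreasingly ordered vectors in $\R^N$ that are the spectra of Hermitian matrices $A$, $B$ and $A+B$ is convex.}
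\end{quote}
The next lemma contains known inequalities for concave distortions, convex distortions \cite{GRW1}, and RVaR \cite{ELW18}. The trace inequality in its proof extends that of Rotfel'd \cite{R69} for concave functions.

\begin{lemma}\label{lem:layer}
For each $i$, let $g_i:[0,1]\to\R$ be Lipschitz, convex on $[0,\alpha_i]$ and concave on $[\alpha_i,1]$, with $g_i(0)=0$. Put $g(p)=\min\{\sum_ig_i(s_i)\mid s\in\R_+^n,\ |s|=p\}$. Then, for nonnegative $X_1,\dots,X_n\in\X$,
\[
I_g\Big(\sum_iX_i\Big)\le\sum_iI_{g_i}(X_i).
\]
\end{lemma}

In Section \ref{sec:ex2}, $g_1(p)=4p^2\wedge1$ and $g_2(p)=2p-p^2$. Hence $g(p)=4p^2$ for $p\le1/4$, and $g(p)=1-\frac43(1-p)^2$ otherwise. Since $g(1)=1$, the inequality extends to shares of either sign by translation, and it gives the lower bound $\int_0^1g=7/12$.

\pf{} \emph{Step 1: from random variables to matrices.} Both sides are positively homogeneous and continuous under uniform convergence. We may therefore assume that the $X_i$ are integer-valued, with sum at most $N$. Put
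\[
\sigma(Y)=\big(P(Y\ge1),\dots,P(Y\ge N)\big).
\]
For integers $y,z\ge0$ with $y+z\le N$, the triple $(\sigma(y),\sigma(z),\sigma(y+z))$ is in $\mathcal H_N$: take mutually orthogonal projections of ranks $y$ and $z$. By convexity of $\mathcal H_N$, the same holds for random $y$ and $z$. Induction and unitary conjugation now give Hermitian matrices $A_i$ with spectra $\sigma(X_i)$, whose sum $C$ has spectrum $\sigma(\sum_iX_i)$. It remains to show that
\begin{equation}\label{eq:trace}
\tr g(C)\le\sum_i\tr g_i(A_i)\qquad\text{for all positive semidefinite $A_i$ with sum $C$.}
\end{equation}

\emph{Step 2: reduction to a smooth problem.} Restricting to the range of $C$, we may assume that $C$ is positive definite. Inequality \eqref{eq:trace} is stable under uniform approximation of the $g_i$ on $[0,1]$. We approximate the single-peaked functions $g_i'$ in $L^1$, moving $\alpha_i$ slightly if needed. We may then assume that $g_i$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with
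\[
g_i'(0+)=-\infty,\qquad g_i''>0\ \text{on }(0,\alpha_i),\qquad g_i''<0\ \text{on }(\alpha_i,\infty).
\]
Let $(A_i)$ minimize the right side of \eqref{eq:trace} for the given $C$. Along the path $(1-t)A_i+tC/n$, zero eigenvalues grow at exact order $t$, and all others move by $O(t)$. Since $g_i'(0+)=-\infty$, each $A_i$ must be positive definite.

\emph{Step 3: the minimizers commute.} For any Hermitian $H$ and small $t$, we may replace $A_i$ and $A_j$ by $A_i+tH$ and $A_j-tH$. The first-order condition says that all the matrices $g_i'(A_i)$ equal one matrix $\Lambda$. This matrix commutes with every $A_i$.

Fix an eigenspace $E$ of $\Lambda$. The eigenvalues of $A_i$ on $E$ all give the same value of $g_i'$. So at most one of them exceeds $\alpha_i$, and at most one does not. Hence the restriction of $A_i$ to $E$ is an affine function of the projection $P_i$ onto the eigenspace, within $E$, of the eigenvalue exceeding $\alpha_i$. We take $P_i=0$ if there is none.

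We claim that $P_iP_j=0$ for $i\ne j$. Otherwise there are unit vectors $u$ and $v$ in their respective ranges with $\langle u,v\rangle>0$. Take $H=uv^*+vu^*$. In an eigenbasis of $A_i$ adapted to $E$, with eigenvalues $a_k$, the Daleckii--Krein formula \cite[Theorem V.3.3]{B97} gives
\[
\frac{\mathrm d^2}{\mathrm dt^2}\tr g_i(A_i+tH)\Big|_{t=0}=\sum_{k,l}\frac{g_i'(a_k)-g_i'(a_l)}{a_k-a_l}\,|H_{kl}|^2 ,
\]
where the quotient means $g_i''(a_k)$ if $a_k=a_l$. The entry $H_{kl}$ vanishes unless both basis vectors lie in $E$ and at least one lies in the range of $P_i$. If exactly one does, the quotient is zero. If both do, it is negative. Since $u^*Hu=2\langle u,v\rangle\ne0$, the sum is negative. The same holds for $A_j-tH$, which contradicts minimality.

Thus the $A_i$ commute, and they have a common eigenbasis. In that basis, \eqref{eq:trace} follows from the definition of $g$.\eop

\pf{ of Theorem \ref{th:layer}} For $Y\ge0$ we have $\int_a^b\VaR_u(Y)\dd u=I_{g_{a,b}}(Y)$, where
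\[
g_{a,b}(p)=(p-1+b)_+\wedge(b-a).
\]
If $\beta_i\in[a,b]$, this function is convex on $[0,\alpha_i]$ and concave on $[\alpha_i,1]$. Let $(g_{ik})_{k\ge1}$ enumerate these functions for a dense sequence of such pairs $(a,b)$. Given nonnegative losses $Z_1,\dots,Z_n$, define on the set of plans
\[
\Psi(\nu)=\sum_{i,k}2^{-k}d_{ik}(\nu)^2,\qquad d_{ik}(\nu)=\Big(\int g_{ik}(s_i)\dd\nu-I_{g_{ik}}(Z_i)\Big)_+ .
\]
This is continuous. By \eqref{eq:Ig}, it vanishes if and only if $L_i^\nu\preceq_{\beta_i}Z_i$ for all $i$.

\underline{Part (i)}. Take $Z_i=X_i$, and let $\nu$ minimize $\Psi$. By the first-order condition, $\nu$ also minimizes $\nu'\mapsto\int\sum_ig_i(s_i)\dd\nu'$ over plans, where $g_i=\sum_k2^{1-k}d_{ik}(\nu)g_{ik}$. Define $g$ as in Lemma \ref{lem:layer}. The minimum defining $g(p)$ is attained in $D$. Indeed, if two coordinates exceed their levels $\alpha_i$, concavity lets us transfer between them, without raising the sum, until one reaches its level. By measurable selection, $\int\sum_ig_i(s_i)\dd\nu=I_g(X)$. Lemma \ref{lem:layer} now gives
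\[
2\Psi(\nu)=\sum_i\Big(\int g_i(s_i)\dd\nu-I_{g_i}(X_i)\Big)=I_g(X)-\sum_iI_{g_i}(X_i)\le0 .
\]

\underline{Part (ii)}. Call the given plan $\nu_0$, and take $Z_i=L_i^{\nu_0}$, so that $\Psi(\nu_0)=0$. For $\eps>0$, let $\nu$ minimize
\[
\Psi(\nu)+\eps\int\sum_i(\alpha_i-s_i)^3\dd\nu .
\]
Then $\Psi(\nu)=O(\eps)$. Put $\ell_i(p)=g_i(p)+\eps(\alpha_i-p)^3$, with $g_i$ formed from $\nu$ as above. These functions satisfy the assumptions of Lemma \ref{lem:scalar} with $T=1$ and $c_i=\alpha_i$, and the corresponding set $M$ is contained in $D$. By the first-order condition, $\nu$ is concentrated on $M$. We show that this plan comes from an allocation.

Let $f,w,j$ be as in Lemma \ref{lem:scalar}, and put $v(s)=|s|\wedge w(s)$. Take a standard uniform $R$ with $X=\VaR_{1-R}(X)=\nu(|s|>R)$, and a random index $J$ with $P(R<t,\,J=i)=f_i(t)$ for $t\in[0,1]$. For $s\in M$, say that $i$ is \emph{active} at $s$ if $j(s)=i$ and $v(s)<|s|$. Define
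\[
E_i(s)=\begin{cases}\{R<|s|\}\setminus\{R<v(s),\,J\ne i\}&\text{if $i$ is active at $s$,}\\ \{R<v(s),\,J=i\}&\text{otherwise.}\end{cases}
\]
For each $s$ these events partition $\{R<|s|\}$, and $P(E_i(s))=s_i$ by \eqref{eq:s1}. Hence the losses $Y_i^\eps=\int\id_{E_i(s)}\dd\nu(s)$ form a nonnegative allocation of $X$.

For fixed $i$, the events $E_i(s)$ are totally ordered by inclusion. Those where $i$ is inactive are ordered by $v$. Suppose that $i$ is active at $s$. By \eqref{eq:s2}, $|s'|>|s|$ implies $v(s')\le v(s)$. This orders the events where $i$ is active, ties in $|s|$ being ordered by $v$. It also gives $v(s')\le|s|$ for every $s'\in M$, so $E_i(s)$ contains all the events where $i$ is inactive.

It follows that $Y_i^\eps$ has the law of $L_i^\nu$. This is clear for a finitely supported $\nu$. The general case follows by approximation, since $\E|\id_{E_i(s)}-\id_{E_i(s')}|=|s_i-s_i'|$.

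Let $\eps\to0$ along a subsequence on which the laws of $(Y_i^\eps)$ converge. Since $\Psi(\nu)\to0$, the limit is the law of a nonnegative allocation $(Y_i)$ of $X$ with $Y_i\preceq_{\beta_i}Z_i$. To make it folded, apply Theorem \ref{th:main} to the $\beta_i$-consistent maps
\[
Y\mapsto\sup\{\RVaR_{a,b}(Y)-\RVaR_{a,b}(Z_i)\mid a<b,\ \beta_i\in[a,b]\},
\]
normalized by subtracting their values at $0$.

Finally, \eqref{eq:plan} follows from (i) and (ii) by subtracting from each share its essential infimum.\eop

\pf{ of Corollary \ref{co:front}} By Theorem \ref{th:layer}, the set consists of those $r$ for which some plan satisfies $\rho_i(L_i^\nu)\le r_i$ for all $i$. The plans form a convex set, and each $\nu\mapsto\rho_i(L_i^\nu)$ is convex.\eop

\pf{ of Theorem \ref{th:lp}} \underline{Part (i)}. Let $\beta_i=\max_ka_{ik}$, which is a common point of the ranges of agent $i$. Then $\rho_i$ is $\beta_i$-consistent and \eqref{eq:plan} applies. We have
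\[
\RVaR_{a_{ik},b_{ik}}(L_i^\nu)=\int G_{ik}(s_i)\dd\nu,
\]
where $G_{ik}=g_{a_{ik},b_{ik}}/(b_{ik}-a_{ik})$ if $a_{ik}<b_{ik}$, and $G_{ik}=\id_{(\alpha_i,1]}$ otherwise.

Let $p$ range over the positive values of $t\mapsto P(X>t)$, including $p=1$. Cover $D\cap\{|s|=p\}$ by the following polytopes contained in it. The first is given by $s_i\le\alpha_i$ for all $i$. The others are indexed by an agent $j$ and an interval between consecutive points of $\{1-a_{jk}\}_k\cup\{1\}$. They require $s_j$ to lie in that interval, and $s_i\le\alpha_i$ for $i\ne j$.

On each polytope, $G_{ik}(s_i)$ is a maximum of two affine functions. For an indicator $G_{jk}$, we arrange this by using the value $1$ on the polytopes indexed by $j$. This overestimates it only at points that also belong to the first polytope, so the infimum is unchanged.

By Jensen's inequality, the part of a plan lying in one polytope can be replaced by a point mass at its barycenter. We may therefore describe it by its mass $\tau\ge0$ and its first moment $z$, which lies in $\tau$ times the polytope. Its contribution $\tau G_{ik}(z_i/\tau)$ is a maximum of two linear functions of $(\tau,z)$. The masses belonging to $p<1$ must sum to the length of $\{t\mid P(X>t)=p\}$. Those belonging to $p=1$ must sum to $\essinf X-c$. We minimize $c+\sum_ir_i$ subject to these constraints and to
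\[
r_i\ge\sum_{\text{polytopes}}\tau\,G_{ik}(z_i/\tau)-t_{ik}\qquad\text{for all }i,k .
\]
With one auxiliary variable for each maximum, this is a linear program of polynomial size.

\underline{Part (ii)}. We reduce from \textsc{Partition} \cite{GJ79}: given positive integers $t_1,\dots,t_n$ with even sum $2B$, decide whether some of them sum to $B$. Let $X=B\id_E$ with $P(E)=1/n$, and let
\[
\rho_i(Y)=\max\{\VaR_{1-1/(2n)}(Y),\ \VaR_1(Y)-t_i\}.
\]
If a partition exists, split $E$ into two halves of equal probability. Let each agent $i$ of the first group take $t_i$ on the first half, and each agent $i$ of the second group take $t_i$ on the second half. All shares are acceptable, so $\square_i\rho_i(X)\le0$.

Conversely, if $\square_i\rho_i(X)\le0$, then there are acceptable $Y_i$ with $\sum_iY_i>X-1$. Put $A_i=\{Y_i>0\}$. Then $P(A_i)\le1/(2n)$ and $Y_i\le t_i\id_{A_i}$. By integrality, $\sum_it_i\id_{A_i}\ge X$. The left side has expectation at most $B/n=\E[X]$, so equality holds almost surely. Almost every state in $E$ therefore exhibits a partition.\eop

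\begin{thebibliography}{99}\small

\bibitem{BS01} Basak S, Shapiro A (2001) Value-at-risk-based risk management: Optimal policies and asset prices. \emph{Rev. Financial Stud.} 14:371--405.

\bibitem{B97} Bhatia R (1997) \emph{Matrix Analysis} (Springer, New York).

\bibitem{BBM20} Bignozzi V, Burzoni M, Munari C (2020) Risk measures based on benchmark loss distributions. \emph{J. Risk Insurance} 87:437--475.

\bibitem{CDG12} Carlier G, Dana R-A, Galichon A (2012) Pareto efficiency for the concave order and multivariate comonotonicity. \emph{J. Econom. Theory} 147:207--229.

\bibitem{CCMTW} Castagnoli E, Cattelan G, Maccheroni F, Tebaldi C, Wang R (2022) Star-shaped risk measures. \emph{Oper. Res.} 70:2637--2654.

\bibitem{CDS10} Cont R, Deguest R, Scandolo G (2010) Robustness and sensitivity analysis of risk measurement procedures. \emph{Quant. Finance} 10:593--606.

\bibitem{ELW18} Embrechts P, Liu H, Wang R (2018) Quantile-based risk sharing. \emph{Oper. Res.} 66:936--949.

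\bibitem{FS08} Filipovi\'c D, Svindland G (2008) Optimal capital and risk allocations for law- and cash-invariant convex functions. \emph{Finance Stoch.} 12:423--439.

\bibitem{F00} Fulton W (2000) Eigenvalues, invariant factors, highest weights, and Schubert calculus. \emph{Bull. Amer. Math. Soc.} 37:209--249.

\bibitem{GJ79} Garey MR, Johnson DS (1979) \emph{Computers and Intractability} (Freeman, San Francisco).

\bibitem{GRW1} Ghossoub M, Ren Q, Wang R (2024) Counter-monotonic risk sharing with heterogeneous distortion risk measures. arXiv:2412.00655.

\bibitem{GRW2} Ghossoub M, Ren Q, Wang R (2025) Optimal allocations with distortion risk measures and mixed risk attitudes. arXiv:2510.18236.

\bibitem{GRW3} Ghossoub M, Ren Q, Wang R (2026) Pareto optimality for distortion risk measures beyond risk aversion. arXiv:2612.25119.

\bibitem{G74} Ginsberg W (1974) The multiplant firm with increasing returns to scale. \emph{J. Econom. Theory} 9:283--292.

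\bibitem{I56} Ibragimov IA (1956) On the composition of unimodal distributions. \emph{Theory Probab. Appl.} 1:255--260.

\bibitem{JST08} Jouini E, Schachermayer W, Touzi N (2008) Optimal risk sharing for law invariant monetary utility functions. \emph{Math. Finance} 18:269--292.

\bibitem{K98} Klyachko AA (1998) Stable bundles, representation theory and Hermitian operators. \emph{Selecta Math.} 4:419--445.

\bibitem{KT99} Knutson A, Tao T (1999) The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture. \emph{J. Amer. Math. Soc.} 12:1055--1090.

\bibitem{LM94} Landsberger M, Meilijson I (1994) Co-monotone allocations, Bickel--Lehmann dispersion and the Arrow--Pratt measure of risk aversion. \emph{Ann. Oper. Res.} 52:97--106.

\bibitem{LLWW} Lauzier J-G, Lin L, Wakker P, Wang R (2026) Optimal risk sharing, equilibria, and welfare with empirically realistic risk attitudes. arXiv:2401.03328.

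\bibitem{LMWW} Liu F, Mao T, Wang R, Wei L (2022) Inf-convolution, optimal allocations, and model uncertainty for tail risk measures. \emph{Math. Oper. Res.} 47:2494--2519.

\bibitem{LLT} Liu P, Liu Y, Teng H (2025) Extended convolution bounds on the Fr\'echet problem: Robust risk aggregation and risk sharing. arXiv:2511.21929.

\bibitem{LWW20} Liu P, Wang R, Wei L (2020) Is the inf-convolution of law-invariant preferences law-invariant? \emph{Insurance Math. Econom.} 91:144--154.

\bibitem{M82} Machina MJ (1982) ``Expected utility'' analysis without the independence axiom. \emph{Econometrica} 50:277--323.

\bibitem{MW20} Mao T, Wang R (2020) Risk aversion in regulatory capital principles. \emph{SIAM J. Financial Math.} 11:169--200.

\bibitem{R69} Rotfel'd SYu (1969) The singular numbers of the sum of completely continuous operators. \emph{Topics in Mathematical Physics} 3:73--78.

\bibitem{W18} Weber S (2018) Solvency II, or how to sweep the downside risk under the carpet. \emph{Insurance Math. Econom.} 82:191--200.

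\end{thebibliography}

\end{document}
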